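\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}{\Large\bf Integrability and uniqueness of the generalized
Kupershmidt deformation for bi-Hamiltonian systems with local or nonlocal
Hamiltonian operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 12pt {\small\noindent\bf Abstract}
We construct the generalized Kupershmidt deformation (GKD) of any infinite
Lenard--Magri hierarchy that starts from a Casimir and has a nondegenerate
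pencil of Hamiltonian operators. The operators may be nonlocal. Near a generic
point, the GKD always has a Lax pair with a non-removable spectral parameter.
Its generic sources are squared eigenfunctions, and their Rosochatius constants
are the invariants of a Lie algebra determined by the pencil. Our main result is
the converse. For a class containing the Harry Dym, classical Boussinesq,
coupled KdV and mKdV hierarchies, every deformation by finitely many auxiliary
fields that keeps the conservation laws, or keeps the spectral problem, is a GKD
with possibly confluent sources. The auxiliary fields may obey arbitrary
nonlinear ordinary differential equations. We also find a Rosochatius
deformation of the coupled KdV equation with self-consistent sources.

\vskip 10pt {\small\noindent\bf Keywords:} Kupershmidt deformation; nonlocal
Hamiltonian operators; Lax pair; Rosochatius deformation; self-consistent sources

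\vskip 10pt {\small\noindent\bf PACS: 02.30.Ik}

\section{Introduction}

Several ways of perturbing a soliton equation are known to preserve its
integrability. Mel'nikov added self-consistent sources built from eigenfunctions
\cite{mel}. Inverse-square potentials of Rosochatius type were added to
finite-dimensional systems \cite{woj}, and Yao and Zeng carried them over to
equations with sources \cite{yz08}.

A further way uses the bi-Hamiltonian structure \cite{magri}
\[
u_{t_k}=J\frac{\delta H_{k+1}}{\delta u}=K\frac{\delta H_k}{\delta u}.
\]
Kupershmidt \cite{kd} recognized the KdV6 equation of \cite{kdv6} as a case of
the nonholonomic system $u_t=K\,\delta H_k/\delta u-J\om$, $K\om=0$, and showed
that this system conserves the Hamiltonians of the hierarchy. Kersten,
Krasil'shchik, Verbovetsky and Vitolo proved that it is bi-Hamiltonian
\cite{kkvv}. Yao and Zeng \cite{yz10} introduced the generalized Kupershmidt
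deformation (GKD)
\begin{equation}\label{gkd0}
u_t=K\frac{\delta H_k}{\delta u}-\sum_{j=1}^NJ\om_j,\qquad (K-\la_jJ)\om_j=0,
\end{equation}
and conjectured that it is integrable. They gave Lax pairs in four cases, and
lattice examples appeared in \cite{hlyz}. Yao, Huang, Wei and Zeng \cite{yhwz}
treated the Harry Dym, classical Boussinesq and coupled KdV hierarchies by
rewriting the GKD as an equation with sources. They left open the case of
nonlocal operators, such as those of the mKdV hierarchy.

Particular deformations of the mKdV equation have been obtained from its Lax
pair \cite{yz08,ksn}. The source terms in (\ref{gkd0}) are also known as
negative flows. Adler \cite{adler} derived their Lax pairs for the Boussinesq
system, a Drinfeld--Sokolov system and their reductions. Sakovich and Marvan
studied the link between Lax pairs and recursion operators, and the removability
of the spectral parameter \cite{sak,marvan}. These treatments start from a given
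spectral problem.

In this paper we start from the operators $J$ and $K$, local or not. We prove
that the GKD has a Lax pair with a non-removable parameter (Theorem~\ref{t1}),
and we convert it into a system with self-consistent sources whose Rosochatius
constants we determine (Theorem~\ref{t2}). This establishes the conjecture of
\cite{yz10}, in the sense of Lax pairs, for all hierarchies described in
Section~2. We then ask whether any other nonholonomic deformation could have
these properties. Consider an arbitrary system
\begin{equation}\label{def}
u_t=Z(u,u_x,\dots;y),\qquad y_x=Y(u,u_x,\dots;y),\qquad y\in\CC^n .
\end{equation}
Our main result (Theorem~\ref{t3}) concerns hierarchies of \emph{simple type},
which include the three of \cite{yhwz} and the mKdV hierarchy. It says that
(\ref{def}) keeps the conservation laws if and only if it keeps the spectral
problem, and that this happens if and only if it is a GKD, provided that the
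$\la_j$ may coalesce and depend on $t$. No linearity is assumed in (\ref{def}),
and no ansatz is made for the dependence of the Lax pair on $\la$.

Section 2 defines the GKD for nonlocal operators. Section 3 gives its Lax pair,
and Section 4 its Rosochatius form. Section 5 proves the uniqueness theorem.
Sections 6 and 7 treat the examples, and Section 8 concludes.

\section{The generalized Kupershmidt deformation with nonlocal operators}

Let $u=(u_1,\dots,u_\ell)$. Let $\FF$ be the field of meromorphic functions of
finitely many jet variables $u,u_x,\dots$ on a connected domain, with total
derivative $\pa$. We write $P'[\varphi]$ for the Fr\'echet derivative of a
function or operator $P$ in the direction $\varphi$, and $*$ for the formal
adjoint. All results are local, near a generic point of the jet space, and
solutions may be complex.

A nonlocal operator means a fraction $ab^{-1}$ of $\ell\times\ell$ matrix
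differential operators. We can take it in lowest terms \cite{cdk}, so that
\begin{equation}\label{bez}
e_1a+e_2b=1
\end{equation}
for some differential operators $e_1,e_2$. The fraction is Hamiltonian when the
pairs $(af,bf)$ form a Dirac structure \cite{dorf,dsk}. Explicitly,
$a^*b+b^*a=0$, and there is a skew-symmetric bidifferential operator $\pi$ such
that, for all vector functions $f,g$ of $x$,
\begin{subequations}\label{dirac}
\begin{align}
a\pi(f,g)&=a'[ag]f-a'[af]g,\label{d1}\\
b\pi(f,g)&=b'[ag]f-b'[af]g-(a'[\,\cdot\,]f)^*bg-(b'[\,\cdot\,]f)^*ag.\label{d2}
\end{align}
\end{subequations}
For $b=1$ this is the Jacobi identity. By (\ref{bez}), these equations
determine $\pi$.

Let $K-\la J$ be Hamiltonian for all $\la$. Assume that it is nondegenerate,
that is, invertible as a pseudodifferential operator over $\FF(\la)$. Choose a
common denominator, $J=AB^{-1}$ and $K=CB^{-1}$. By a \emph{hierarchy} we mean a
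sequence $g_k\in\FF^\ell$, $k\ge0$, with
\begin{equation}\label{chain}
Ag_0=0,\qquad Ag_{k+1}=Cg_k,\qquad Bg_k=\frac{\delta H_k}{\delta u},
\end{equation}
where the $H_k$ have holomorphic densities and their gradients span an
infinite-dimensional space. The flows are $u_{t_k}=Cg_k$.

We define the GKD as the system
\begin{subequations}\label{gkd}
\begin{align}
&u_t=C\hat g_m-\sum_{j=1}^NAf_{j1},\\
&(C-\la_jA)f_{jk}=Af_{j,k+1},\qquad 1\le k\le m_j,\quad f_{j,m_j+1}=0,\\
&A\hat g_0=0,\qquad A\hat g_{k+1}=C\hat g_k,\qquad 0\le k<m,\label{inf}
\end{align}
\end{subequations}
where the $\la_j$ are distinct and independent of $x$. For $B=1$,
$\hat g_k=g_k$ and $m_j=1$ this is (\ref{gkd0}). A source with $m_j>1$ is called
confluent. Equations (\ref{inf}) describe a source at $\la=\infty$. If $\ker A$
has a basis of local elements, each starting an infinite local chain, then
$C\hat g_m$ is just a combination of the local flows.

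Put
\begin{equation}\label{F}
F(\la)=\sum_{k=0}^m\la^{m-k}\hat g_k+\sum_{j,k}\frac{f_{jk}}{(\la-\la_j)^k}.
\end{equation}
Comparing partial fractions shows that (\ref{gkd}) is equivalent to the single
identity
\begin{equation}\label{one}
u_t=(C-\la A)F(\la)\qquad\text{for all }\la .
\end{equation}

Kupershmidt's conservation argument now extends directly. The series
$g(\la)=\sum_k\la^{-k}g_k$ satisfies $(C-\la A)g(\la)=0$. Expand $F$ at infinity.
Since $B^*(C-\la A)$ is skew-adjoint, $Bg(\la)\cdot(C-\la A)F$ is a total
derivative. Hence the GKD conserves every $H_k$. For the same reason it conserves
every functional with gradient $B\zeta$, where $A\zeta=C\zeta=0$. We call such a
functional a common Casimir.

\section{The Lax pair of the generalized Kupershmidt deformation}

\subsection{The kernel of the pencil}

Row reduction over $\FF(\la)[\pa]$ gives
\[
C-\la A=aD,\qquad B=bD,
\]
with $a,b$ satisfying (\ref{bez}). For local operators $b=D=1$. Invertible row
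and column operations make $a$ diagonal \cite[Lemma 3.1]{cdk}. Let $d$ be the sum
of the orders of the diagonal entries. The diagonal form yields a $d\times\ell$
operator $S_0$ such that $S_0h,\ ah,\ (ah)_x,\dots$ form a basis of the linear
differential expressions in $h$. Moreover
\begin{equation}\label{first}
(S_0h)_x=WS_0h+E\,ah,\qquad h=TS_0h+G\,ah,
\end{equation}
with matrices $W,T$ and operators $E,G$. We call $S_0h$ the \emph{state} of $h$.

Let $q\in\FF[\la]$ be a monic common denominator of all coefficients in these
reductions. Call $\la$ \emph{regular} if $q(\la)\ne0$ in $\FF$. This excludes
finitely many values. Fix a generic jet $o$ and a bounded domain
$\Lambda\subset\CC$ whose closure contains no root of $q$ at $o$. We can make
$\Lambda$ contain any given finite set of regular values. All coefficients are
then holomorphic on $\Omega\times\Lambda$, where $\Omega$ is a small convex
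neighbourhood of $o$.

Along a function $u(x)$ on $[x_0,x_1]$ with jets in $\Omega$, both $\ker a$ and
$\ker a^*$ have dimension $d$. By $a^*b=-b^*a$ and (\ref{bez}), $b$ maps the
first space isomorphically onto the second. Define a symmetric bidifferential
form $\beta$ by
\[
ah\cdot bf+bh\cdot af=\pa\beta(h,f).
\]
Let $\varphi$ have compact support in $(x_0,x_1)$, and let $h$ be the solution
of $ah=\varphi$ that vanishes near $x_0$. Near $x_1$ it equals some
$k(\varphi)\in\ker a$. Every $k\in\ker a$ occurs, as we see by taking for $h$
the product of $k$ and a cut-off function. Integration gives
\begin{equation}\label{green}
\int\varphi\cdot bf\,dx=\beta(k(\varphi),f),\qquad f\in\ker a .
\end{equation}
Thus $\beta$ is nondegenerate on $\ker a$. By (\ref{d1}),
\begin{equation}\label{var}
a'[ah]f+a\pi(h,f)=0,\qquad f\in\ker a,
\end{equation}
for every $h$. In words, when $u$ varies by $ah$, the solution $f$ remains a
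solution if it varies by $\pi(h,f)$. In particular $\ker a$ is closed under
$\pi$. For $f,g\in\ker a$ and $k=k(\varphi)$, equations (\ref{green}),
(\ref{d2}) and (\ref{var}) give
\begin{equation}\label{inv}
\beta(k,\pi(f,g))=-\int a'[\varphi]f\cdot bg\,dx
=\int a\pi(h,f)\cdot bg\,dx=\beta(\pi(k,f),g).
\end{equation}

\subsection{The spectral problem}

We use the homological vector field of a variational Lie algebroid \cite{kvl}.
We trivialize it by the Euler field method, a standard tool for Lie algebroids
\cite{blm}.

Let $\mathcal O$ be the ring of holomorphic functions on $\Omega\times\Lambda$
that depend on finitely many variables. Let $\mathcal C$ be the exterior algebra
over $\mathcal O$ generated by odd $\ell$-vectors $\theta,\theta_x,\dots$. We
shall often use the following observation:
\begin{equation}\label{top}
\text{if a column $c$ of positive degree satisfies $c_x=Pc$, with $P$ a matrix
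over $\mathcal O$, then $c=0$.}
\end{equation}
Indeed, if $\theta_i^{(k)}$ is a derivative of highest order in $c$, then
$\theta_i^{(k+1)}$ occurs in $c_x$ and not in $Pc$. By (\ref{first}), it follows
that $ac=0$ implies $c=0$.

Define an odd derivation $\dd$ commuting with $\pa$ by $\dd u=a\theta$ and
$\dd\theta=\frac12\pi(\theta,\theta)$. Equation (\ref{d1}) says that $\dd^2u=0$.
Then $a\,\dd^2\theta=\dd^3u=0$, so $\dd^2=0$. The algebra $\mathcal C$ is freely
generated by $\eta_0=S_0\theta$ and the $\dd u^{(k)}$. It therefore contains the
differential forms on $\Omega$, on which $\dd$ is the exterior derivative. Write
\[
\dd\eta_0=(\text{terms quadratic in }\eta_0)+\Gamma\eta_0+\Xi,
\]
where $\Gamma$ consists of 1-forms and $\Xi$ of 2-forms.

Let $\iota$ be contraction with the radial field centred at $o$, with
$\iota\eta_0=0$. Put $\mathcal L=\dd\iota+\iota\dd$, so that
$\mathcal L\eta_0=(\iota\Gamma)\eta_0+\iota\Xi$. Since $\iota\Gamma$ vanishes at
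$o$, the problem $\mathcal LQ=-Q\,\iota\Gamma$, $Q(o)=1$, is a regular linear
equation along rays. It has an invertible holomorphic solution. With $r_s$ the
dilation about $o$, set
\[
\eta=Q\eta_0-\int_0^1r_s^*(Q\,\iota\Xi)\,\frac{ds}{s}.
\]
Then $\eta=S\theta$ for a differential operator $S$, and $\mathcal L\eta=0$.
Hence $\mathcal L\,\dd\eta=0$, so the coefficients of $\dd\eta$ as a polynomial
in $\eta$ are dilation invariant. Such a form is zero in positive degree and
constant in degree zero. Therefore
\begin{equation}\label{mc}
\dd\eta=\tfrac12[\eta,\eta]
\end{equation}
for a bracket on $\CC^d$ that depends only on $\la$. It satisfies the Jacobi
identity because $\dd^2=0$. Call this Lie algebra $\fg$. Evaluating (\ref{mc})
on $f,g\in\ker a$ gives $S\pi(f,g)=[Sf,Sg]$. So at each $x$ the operator $S$
identifies $(\ker a,\pi)$ with $\fg$.

Write $\eta_x=P\eta+\nu$, where $P$ is a matrix and $\nu$ a 1-form. The identity
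$\dd\pa\eta=\pa\dd\eta$ reads
\[
(\dd P)\eta+\tfrac12P[\eta,\eta]+\dd\nu=[P\eta+\nu,\eta].
\]
Thus $P$ is a derivation of $\fg$, $\dd P=\ad\nu$ and $\dd\nu=0$. By the
Poincar\'e lemma, $\nu=\dd U_0$ and $P=\tau+\ad U_0$, where the derivation
$\tau$ depends only on $\la$. Put $U=\tau+U_0\in\CC\tau\ltimes\fg$. Then
$\dd U=\eta_x-[U,\eta]$, that is,
\begin{equation}\label{key}
U'[ah]=(Sh)_x-[U,Sh]\qquad\text{for all }h .
\end{equation}
By (\ref{one}) we have $u_t=aDF$. Hence every solution of the GKD satisfies
\begin{equation}\label{lax}
U_t-V_x+[U,V]=0,\qquad V=SDF(\la).
\end{equation}
Ado's theorem over the field of meromorphic functions on $\Lambda$ gives a
matrix realization that is faithful outside a discrete set of $\la$.

In examples it suffices to check (\ref{key}). Suppose that $U$ and $S$ satisfy it
with values in some Lie algebra, and that $S$ maps $\ker a$ bijectively onto this
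algebra. Applying $\dd$ to $\dd U=\eta_x-[U,\eta]$ gives
$(\pa-\ad U)(\dd\eta-\frac12[\eta,\eta])=0$. So (\ref{mc}) holds by (\ref{top}),
and the algebra is $\fg$.

Next define $(Sf,Sg)=\beta(f,g)$ for $f,g\in\ker a$. This form on $\fg$ is
nondegenerate, and it is invariant by (\ref{inv}). Since $\beta(f,g)$ is constant
in $x$, the matrix $\kappa$ of the form obeys
$\kappa_x+\tau^T\kappa+\kappa\tau=0$. Comparing highest derivatives shows that
$\kappa$ does not depend on the jet. So $\tau$ is skew.

For $f\in\ker a$, the function $M=Sf$ satisfies $M_x=[U,M]$. By (\ref{key}),
$(M,U'[ah])=\pa(M,Sh)$. Together with (\ref{green}) this gives
\begin{equation}\label{grad}
\int(M,U'[\varphi])\,dx=\int bf\cdot\varphi\,dx .
\end{equation}

\subsection{The spectral parameter}

\begin{lemma}\label{l1}
Let $m$ be given, and let $u$ be an analytic germ with a generic jet. For any
infinite set of values of $\la$, the spaces $\ker a^*$ span a space of dimension
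greater than $m$.
\end{lemma}

\begin{proof}
By the Wronskian criterion, $m+1$ of the $\delta H_k/\delta u$ are linearly
independent along $u$. Suppose that the span $\mathcal E$ is finite-dimensional.
The restriction of $a^*$ to $\mathcal E$, multiplied by $q$, is a matrix
polynomial in $\la$. Its kernel has dimension $d$ for infinitely many $\la$. So
$a^*\om=0$ has $d$ solutions in $\mathcal E[\la]$ that are independent over
$\CC(\la)$, and hence over $\CC((\la^{-1}))$.

By the diagonal form, these span all solutions that are Laurent series in
$\la^{-1}$ with coefficients meromorphic in $x$. The series $Bg(\la)$ is such a
solution, because $a^*Bg(\la)=-b^*(C-\la A)g(\la)=0$. Thus $\mathcal E$ contains
every $\delta H_k/\delta u$.
\end{proof}

Realize $U$ faithfully by $n_0\times n_0$ matrices. Let $y\in\CC^n$ be any
additional variables subject to $y_x=Y(u,u_x,\dots;y)$. These may include $x$,
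and the sources at regular $\la_j$ with finitely many of their $t$-derivatives.
Suppose that a matrix $R(\la)$, holomorphic in the jet and in $y$, makes
$R_xR^{-1}+RUR^{-1}$ independent of $\la$ near $\la_0$. Let $\Phi_x=U\Phi$ and
$\Phi(x_0)=1$. Then $R(x_1)\Phi(x_1)R(x_0)^{-1}$ is independent of $\la$.

Vary $u$ by a compactly supported $\varphi$, keeping $y(x_0)$ fixed. The
conditions $\delta y(x_1)=0$ and $\delta\Phi(x_1,\la_0)=0$ define a subspace of
codimension at most $n+n_0^2$. On this subspace, for all $\la$ near $\la_0$,
\[
0=\Phi(x_1)^{-1}\delta\Phi(x_1)=\int\Phi^{-1}U'[\varphi]\Phi\,dx .
\]
Pair this with $M(x_0)$ and use (\ref{grad}). We find that every element of every
$\ker a^*$ annihilates the subspace. So these kernels span a space of dimension
at most $n+n_0^2$, contrary to Lemma~\ref{l1}. We have proved the following.

\begin{theorem}\label{t1}
For every hierarchy (\ref{chain}) with a nondegenerate pencil, local or
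nonlocal, the GKD (\ref{gkd}) has the Lax pair (\ref{lax}). The matrix $U$ does
not depend on the deformation. No gauge transformation depending on the jet of
$u$ and on finitely many nonlocal variables $y$ removes $\la$.
\end{theorem}

\section{The Rosochatius form of the generalized Kupershmidt deformation}

Consider a source with $m_j=1$ at a regular value $\la_j$, and put
$\om_j=Bf_{j1}$. In this section $U$ and $\fg$ are taken at $\la=\la_j$. The
residue $M_j=SDf_{j1}$ of $V$ satisfies
\begin{equation}\label{M}
M_{j,x}=[U,M_j].
\end{equation}
Every $\fg$-valued solution of (\ref{M}) arises in this way, since $D$ is
nondegenerate. When $D=1$ the correspondence is one-to-one.

In a faithful representation of $\CC\tau\ltimes\fg$, the functional
$(M_j(x_0),\cdot)$ is a finite sum of matrix elements
$\chi_i^T(\cdot)\phi_i$. Extend these vectors by
\[
\phi_{i,x}=U\phi_i,\qquad \chi_{i,x}=-U^T\chi_i .
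\]
Then $(M_j,\xi)=\sum_i\chi_i^T\xi\phi_i$ for all $x$ and all $\xi\in\fg$. By
(\ref{grad}),
\begin{equation}\label{sq}
\om_j=\frac{\delta}{\delta u}\int\sum_i\chi_i^TU\phi_i\,dx ,
\end{equation}
where only $U$ is varied. Each summand is the squared eigenfunction usually
written $\delta\la_j/\delta u$. So the substitution used in \cite{yz10,yhwz}
gives all sources, once several eigenfunctions are allowed at each $\la_j$.

The Rosochatius constants are the integration constants of the constraint. We
therefore look for all functions $I(x,u,u_x,\dots;M_j)$ with $\pa I=0$. Extend
$\dd$ by $\dd x=0$ and $\dd M_j=[\eta,M_j]$. It still commutes with $\pa$, because
$\eta_x=[U,\eta]+\dd U$. Then $\pa\,\dd I=0$, and the argument for (\ref{top})
gives $\dd I=0$. This says that $I$ is independent of the jet and
$\ad\fg$-invariant. The remaining equation is $I_x+I_{M}\cdot\tau M_j=0$. We
obtain the following.

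\begin{theorem}\label{t2}
A non-confluent source at a regular $\la_j$ is a self-consistent source of the
form (\ref{sq}). The integrals of (\ref{M}) are exactly the functions
$I_0(e^{-x\tau}M_j)$, where $I_0$ is a local invariant of $\fg$. Near a generic
$M_j$, the number of independent integrals is the minimal dimension of a
centralizer in $\fg$. The integral $(M_j,M_j)$ is always present.
\end{theorem}

For $\mathfrak{sl}_2$ the only invariant is $\mu_j=\det M_j$. If
$(M_j)_{12}\ne0$ we may write
\begin{equation}\label{par}
M_j=\begin{pmatrix}\psi_{1j}\psi_{2j}&-\psi_{1j}^2\\
\psi_{2j}^2+\mu_j\psi_{1j}^{-2}&-\psi_{1j}\psi_{2j}\end{pmatrix}.
\end{equation}
Then (\ref{M}) becomes the Rosochatius deformation of the spectral problem,
\begin{equation}\label{ros}
\psi_{1j,x}=U_{11}\psi_{1j}+U_{12}\psi_{2j},\qquad
\psi_{2j,x}=U_{21}\psi_{1j}-U_{11}\psi_{2j}+\frac{U_{12}\mu_j}{\psi_{1j}^3}.
\end{equation}

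\section{The uniqueness of the generalized Kupershmidt deformation}

We say that a hierarchy is of \emph{simple type} if two conditions hold.
\begin{enumerate}
\item[(i)] For all but finitely many $\la$ we have $\ker a=\fz\oplus\fs$, where
$\fs$ is a simple Lie algebra and $\fz$ is the centre. The centre is zero or is
spanned by elements $\zeta_i\in\FF^\ell$ with $A\zeta_i=C\zeta_i=0$ and
$B\zeta_i=\delta c_i/\delta u$.
\item[(ii)] In Section 3.1 one can take $D=1$ and $q\in\CC[\la]$.
\end{enumerate}
In this section, then, $a=C-\la A$ and $b=B$.

Consider an arbitrary system (\ref{def}) with meromorphic $Z$ and $Y$. Any
ordinary differential equations in $x$ for finitely many auxiliary fields, solved
for their highest derivatives, can be written in this form. Let $\EE$ be the
field of meromorphic functions of the jet and of $y$, with $\pa y=Y$. The system
\emph{conserves} $H$ if $Z\cdot\delta H/\delta u\in\pa\EE$. In $Z'$ and $Y'$ the
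variable $y$ is held fixed, and $Z_y$, $Y_y$ are the Jacobian matrices in $y$.

\begin{theorem}\label{t3}
For a hierarchy of simple type, the following properties of (\ref{def}) are
equivalent near a generic point.
\begin{enumerate}
\item[(a)] It conserves all the $H_k$ and the common Casimirs $c_i$.
\item[(b)] For each $\la$ in some open set there is a $\fg$-valued function $V$
of the jet and of $y$ such that $U'[Z]-V_x+[U,V]=0$.
\item[(c)] It is a GKD. That is, there are functions $\la_j$, $f_{jk}$,
$\hat g_k$ of the jet and of $y$, with $\pa\la_j=0$, which satisfy (\ref{gkd})
with $u_t=Z$.
\end{enumerate}
If (\ref{def}) is only known to conserve all but finitely many $H_k$, then (c)
holds after finitely many potentials are adjoined to $y$.
\end{theorem}

Sections 2 and 3 show that (c) implies (a) and (b). The last assertion follows
from the rest, since we may adjoin the finitely many missing fluxes to $y$. It
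remains to deduce from (a), and from (b), that $aF=Z$ has a solution which is
rational in $\la$ with poles independent of $x$.

The conservation laws concern only one formal solution of $a^*\om=0$. We first
show that the auxiliary fields cannot make this equation reducible on $\fs$. A
property of that one solution then spreads to all solutions.

\subsection{Irreducibility in the presence of auxiliary fields}

Call a subspace of $\EE(\la)^d$ \emph{invariant} if it is stable under $\pa-W$.
Take an analytic solution $(u,y)$ of $y_x=Y$ through a generic point. For all
but finitely many $\la$, an invariant subspace singles out, on a short interval,
the subspace of those $f\in\ker a$ whose states lie in it. The bracket $\pi$,
written in terms of states, has coefficients in $\FF(\la)$. So its centre $\fz$
and its derived algebra $\fs$ are invariant subspaces defined over $\FF(\la)$.
Along $(u,y)$ put
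\[
\mathcal Y=\{Y'^*p:\ p_x+Y_y^Tp=0\}.
\]
This space of functions has dimension at most $n$ and does not depend on $\la$.

\begin{lemma}\label{l2}
For all but finitely many $\la$ we have $\mathcal Y\cap\ker a^*\subset B\fz$.
Every invariant subspace that is not contained in $\fz$ contains $\fs$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be invariant. Vary $u$ by a compactly supported $\varphi$,
keeping $y(x_0)$ fixed. If $p_x+Y_y^Tp=0$, then
$p\cdot\delta y|_{x_1}=\int\varphi\cdot Y'^*p\,dx$. So when $\varphi$ is
orthogonal to $\mathcal Y$, the subspace $\mathcal N$ at $x_1$ does not move to
first order. By (\ref{var}), a solution $f\in\mathcal N$ with fixed initial state
varies near $x_1$ by $\pi(k(\varphi),f)$. This element must therefore lie in
$\mathcal N$. By (\ref{green}), these $k(\varphi)$ fill the $\beta$-orthogonal
complement of $\{f\in\ker a:Bf\in\mathcal Y\}$. Hence
\begin{equation}\label{hol}
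\pi\bigl(\{f\in\ker a:Bf\in\mathcal Y\}^\perp,\ \mathcal N\bigr)\subset\mathcal N .
\end{equation}
The case $n=0$ shows that an invariant subspace defined over $\FF(\la)$ is an
ideal.

Now require a polynomial $\om^0+\la\om^1+\dots+\la^n\om^n$ to lie in $\ker a^*$
for all $\la$. This is a linear differential system over $\FF$ for the $\om^i$.
It has finite rank, because the polynomial is determined by its values at $n+1$
regular points. Near a generic jet it is therefore equivalent to a first order
system. The states of the values of its solutions span an invariant subspace
$\mathcal P$ over $\FF(\la)$. This is an ideal containing $\fz$, so it is $\fz$ or
the whole algebra. In the second case the spaces $\ker a^*$ would lie in the span
of the coefficients of the polynomial solutions. That span has dimension bounded
independently of $u$, contrary to Lemma~\ref{l1}. Thus $\mathcal P=\fz$.

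The restriction of $a^*=C^*-\la A^*$ to $\mathcal Y$ is a linear matrix pencil.
By Cramer's rule, for all but finitely many $\la$ its kernel is spanned by values
of polynomial solutions of degree at most $n$. These lie in $B\mathcal P=B\fz$,
which proves the first claim. Since $\fz^\perp=\fs$, (\ref{hol}) now gives
$\pi(\fs,\mathcal N)\subset\mathcal N$. If $\mathcal N\not\subset\fz$, then
$\pi(\fs,\mathcal N)$ is a nonzero ideal of $\fs$ and so equals $\fs$.
\end{proof}

\subsection{The time evolution of the squared eigenfunctions}

Consider the following linear system for $\om$ and $p$, with coefficients in
$\EE(\la)$:
\begin{subequations}\label{sys}
\begin{align}
&a^*\om=0,\qquad p_x+Y_y^Tp=Z_y^T\om,\label{s1}\\
&a^*\dot\om+(a^*)'[Z]\om=0,\qquad\text{where }\ \dot\om:=Y'^*p-Z'^*\om .\label{s2}
\end{align}
\end{subequations}
Equation (\ref{s2}) says that $\om+\varepsilon\dot\om$ lies in the kernel of $a^*$
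for $u+\varepsilon Z$, to first order. Write $\om=Bf$ with $f\in\ker a$, and let
$\Psi=S_0f=S_0e_2\om$. Then (\ref{s1}) is a first order system for $(\Psi,p)$.
Equation (\ref{s2}) and its $x$-derivatives become linear algebraic equations for
$(\Psi,p)$. They define a subspace $\mathcal K\subset\EE(\la)^{d+n}$ preserved by
the first order system. Its projection $\mathcal N$ to the variables $\Psi$ is
invariant. We claim that $\mathcal N\supset\fs$.

Assume (a). Let $\om=\delta H_k/\delta u$ and $\om\cdot Z=\pa\sigma$, and put
$p=\sigma_y$. Take a variation $\delta u=\varphi$, $\delta y=\Upsilon$, so that
$\Upsilon_x=Y_y\Upsilon+Y'[\varphi]$. Then
\begin{equation}\label{lin}
\om'[\varphi]\cdot Z+\om\cdot(Z'[\varphi]+Z_y\Upsilon)
=\pa(\sigma'[\varphi]+p\cdot\Upsilon).
\end{equation}
At any point, $\Upsilon$ and the jet of $\varphi$ are arbitrary. The coefficient
of $\Upsilon$ gives the equation for $p$ in (\ref{s1}). Since $\om'$ is
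self-adjoint, the other terms give $\om'[Z]=Y'^*p-Z'^*\om=\dot\om$.

Multiply by $\la^{-k}$ and sum over $k$. The series $\om=Bg(\la)$ satisfies
$a^*\om=0$ identically in $u$. Differentiating this identity along $Z$ gives
(\ref{s2}). So the state of $Bg(\la)$ lies in
$\mathcal N\otimes\EE((\la^{-1}))$. If $\mathcal N\subset\fz$, then $Bg(\la)$ is a
combination of the $B\zeta_i$ with coefficients in $\CC((\la^{-1}))$. This is
impossible, because the $\delta H_k/\delta u$ span an infinite-dimensional space.
By Lemma~\ref{l2}, $\mathcal N\supset\fs$.

Assume (b) instead, and fix $\la$. The equations $SF=V$ and $aF=Z$ are
compatible by (\ref{key}). They determine a function $F$ of the jet and of $y$.
Let $f\in\ker a$ and $\om=Bf$. Vary the identity $Z=aF$ and multiply by $\om$:
\[
\om\cdot(Z'[\varphi]+Z_y\Upsilon)-\om\cdot a'[\varphi]F
=\pa\beta(F'[\varphi]+F_y\Upsilon,f).
\]
Eliminate the derivatives of $\Upsilon$ inside $\beta$, and let $p$ be the
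coefficient of $\Upsilon$ there. As with (\ref{lin}), we get (\ref{s1}) and
$\dot\om=-(a'[\,\cdot\,]F)^*\om$. By (\ref{d2}) this equals
$B'[Z]f+B\pi(F,f)$, so (\ref{s2}) follows from (\ref{var}). This holds for every
$f$ and for infinitely many $\la$, so $\mathcal N$ is the whole space. Also
$Z\cdot B\zeta_i=\pa\beta(F,\zeta_i)$, so the $c_i$ are conserved in this case
too.

From now on the two cases are treated together. Choose state coordinates over
$\FF(\la)$ adapted to $\fz\oplus\fs$. Then $W$ is block diagonal, with blocks
$W_\fz$ and $W_\fs$. Let $\dot\Psi$ be the variation of the state when $u$ varies
by $Z$ and $\om$ by $\dot\om$. It is a linear function on $\mathcal K$, and
(\ref{s2}) gives
\[
\dot\Psi_{\fs,x}=W_\fs\dot\Psi_\fs+W_\fs'[Z]\Psi_\fs .
\]
If $\Psi=0$, then $\dot\om\in\mathcal Y\cap\ker a^*$, so $\dot\Psi_\fs=0$ by
Lemma~\ref{l2}. Hence $\dot\Psi_\fs$ depends only on $\Psi$. Since
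$\mathcal N\supset\fs$, there is an endomorphism $\Theta$ of $\fs$ with
coefficients in $\EE(\la)$ such that $\dot\Psi_\fs=\Theta\Psi$ for all
$\Psi\in\fs$. Therefore
\begin{equation}\label{Th}
W_\fs'[Z]=\Theta_x-[W_\fs,\Theta].
\end{equation}
This is a Lax pair for (\ref{def}), and it is rational in $\la$.

\subsection{Recovery of the sources}

Along $(u,y)$, let $h$ be any solution of $ah=Z$, with state $\xi=S_0h$. By
(\ref{var}), when $u$ varies by $Z$ the state $\Psi$ of $f\in\ker a$ may be varied
by
\[
S_0'[Z]f+S_0\pi(h,f)=(\ad\xi+\Gamma(Z))\Psi .
\]
Here we have expanded in the basis $\xi,Z,Z_x,\dots$, and $\ad$ refers to the
bracket of states. The matrix $\Gamma(Z)$ has coefficients in $\EE(\la)$. It
follows that the $\fs$-block $\ad\xi_\fs+\Gamma(Z)_\fs$ also solves (\ref{Th}).
So the difference
\[
\Delta=\Theta-\Gamma(Z)_\fs-\ad\xi_\fs
\]
satisfies $\Delta_x=[W_\fs,\Delta]$.

Let $\mathrm{pr}:\mathrm{End}\,\fs\to\ad\fs\cong\fs$ be the orthogonal projection
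for the trace form. It exists because the Killing form is nondegenerate, and its
coefficients lie in $\FF(\la)$. Transport in $x$ preserves the bracket, so it
commutes with $\mathrm{pr}$. Thus $\mathrm{pr}\,\Delta$ is the state of an element
of $\ker a$. After adding this element to $h$, we have
\[
\xi_\fs=\mathrm{pr}\bigl(\Theta-\Gamma(Z)_\fs\bigr),
\]
which has coefficients in $\EE(\la)$.

For the central part, write $Z\cdot B\zeta_i=\pa\sigma_i$ with $\sigma_i\in\EE$.
Then $\beta(h,\zeta_i)-\sigma_i$ is constant in $x$. The form $\beta$ is
nondegenerate on $\fz$, so we can add an element of $\fz$ to $h$ to make
$\beta(h,\zeta_i)=\sigma_i$. These linear equations determine $\xi_\fz$ over
$\EE(\la)$. By (\ref{first}) we have found
\[
F\in\EE(\la)^\ell\qquad\text{with}\qquad (C-\la A)F=Z .
\]

It remains to locate the poles. Return to the original state coordinates, in
which $\xi_x=W\xi+EZ$ and $F=T\xi+GZ$. The roots of $q$ are constant by (ii).
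Suppose that $\xi=\xi_k(\la-\rho)^{-k}+\cdots$ has a pole of order $k$ at another
point $\rho$. This $\rho$ is algebraic over $\EE$, so near a generic point it is a
function of the jet and of $y$. The derivative $\xi_x$ contains the term
$k\rho_x\xi_k(\la-\rho)^{-k-1}$, whereas $W\xi+EZ$ has a pole of order at most
$k$. Hence $\rho_x=0$. So $F$ has the form (\ref{F}), and (\ref{one}) gives (c).
This completes the proof of Theorem~\ref{t3}. \qed

\medskip
The theorem fails without some hypothesis on the pencil. For $J=\pa$ and
$K=u\pa+\pa u$ the algebra $\fg$ is one-dimensional, and $H_k$ is a multiple of
$\int u^{k+1}dx$. The sources are combinations of $(2u-\la_j)^{-1/2}$ and its
derivatives in $\la_j$. So the right-hand side of any GKD is $u_x$ times an
algebraic function of $u$. The equation $u_t=e^uu_x$ conserves every $H_k$ and is
not a GKD.

\section{The generalized Kupershmidt deformation of the Harry Dym, classical
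Boussinesq and coupled KdV hierarchies}

We check that the three hierarchies of \cite{yhwz} are of simple type. Their
operators are local, so $B=D=1$. In each case the equation $ah=\varphi$ can be
solved for the highest derivatives without dividing by a function of $\la$, so
$q=1$. We use the notation
\[
U_z=\begin{pmatrix}0&1\\z&0\end{pmatrix},\qquad
\Sigma_z(\om)=\begin{pmatrix}-\frac12\om_x&\om\\
z\om-\frac12\om_{xx}&\frac12\om_x\end{pmatrix}.
\]
The only nonzero entry of $\Sigma_z(\om)_x-[U_z,\Sigma_z(\om)]$ is the lower left
one, which equals $-\frac12\om_{xxx}+2z\om_x+z_x\om$.

For the Harry Dym hierarchy take $J=u\pa+\pa u$ and $K=\pa^3$. We have
interchanged the operators of \cite{yhwz}, so that the chain starts from the
Casimir $\int u^{1/2}dx$ of $J$. Equation (\ref{key}) holds with $z=\la u/2$,
$U=U_z$ and $S=-\la\Sigma_z$. Hence $\fg=\mathfrak{sl}_2$ for $\la\neq0$.

For the classical Boussinesq hierarchy, with fields $(u,v)$,
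\[
K-\la J=\begin{pmatrix}-\frac12\pa^3+u\pa+\pa u&(v-2\la)\pa\\
\pa(v-2\la)&2\pa\end{pmatrix}.
\]
With $z=u-\frac14(v-2\la)^2$, equation (\ref{key}) holds for
\[
U=U_z+v\mathbf 1,\qquad
S\om=\Sigma_z(\om_1)+\bigl((v-2\la)\om_1+2\om_2\bigr)\mathbf 1 .
\]
So $\fg=\mathfrak{gl}_2$. Its centre corresponds to $\om=(0,1)$, the gradient of
the common Casimir $\int v\,dx$.

For the coupled KdV hierarchy put $s=u-\la$. Then
\[
K-\la J=\begin{pmatrix}2\pa&\pa^2+\pa s\\-\pa^2+s\pa&\pa v+v\pa\end{pmatrix}.
\]
With $\alpha=\frac12(\om_{2,x}+s\om_2)$, equation (\ref{key}) holds for
\[
U=\begin{pmatrix}\frac s2&-v\\1&-\frac s2\end{pmatrix}+u\mathbf 1,\qquad
S\om=\begin{pmatrix}\alpha&\om_{1,x}-v\om_2\\\om_2&-\alpha\end{pmatrix}
+2(\om_1+\alpha)\mathbf 1 .
\]
Again $\fg=\mathfrak{gl}_2$, and the centre corresponds to the common Casimir
$\int u\,dx$.

Theorem~\ref{t3} therefore applies to all three hierarchies. The trace of $M_j$
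can be removed by adding the gradient of the common Casimir to the source, and
this does not change the flow. By Theorem~\ref{t2}, each source then has exactly
one Rosochatius constant, $\mu_j=\det M_j$.

For the coupled KdV hierarchy, only the undeformed eigenvalue problem was found
in \cite{yhwz}. Take the source $(\psi_{1j}\psi_{2j},-\psi_{2j}^2)$ used there,
with $\operatorname{tr}M_j=0$. Then
\[
M_j=\begin{pmatrix}-\psi_{1j}\psi_{2j}&\psi_{1j}^2+\mu_j\psi_{2j}^{-2}\\
-\psi_{2j}^2&\psi_{1j}\psi_{2j}\end{pmatrix}.
\]
For any flow $(X_1,X_2)$ of the hierarchy, the GKD and (\ref{M}) give
\begin{align*}
&u_t=X_1+\sum_j(\psi_{2j}^2)_x,\qquad v_t=X_2-\sum_j(\psi_{1j}\psi_{2j})_x,\\
&\psi_{1j,x}=\tfrac12(u-\la_j)\psi_{1j}-v\psi_{2j}+\frac{\mu_j}{\psi_{2j}^3},
\qquad \psi_{2j,x}=\psi_{1j}-\tfrac12(u-\la_j)\psi_{2j}.
\end{align*}
This system has the Lax pair (\ref{lax}) for arbitrary $\mu_j$. The system of
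\cite{yhwz} is the case $\mu_j=0$.

The same test applies to the Drinfeld--Sokolov hierarchy of a simple Lie algebra
\cite{ds}. There the Hamiltonian reduction defines $K-\la J$ by (\ref{key}), with
$U$ in the canonical gauge and $S$ the lift of a covector. So $\fg$ is that Lie
algebra, and the number of Rosochatius constants of a source is its rank. For
$\mathfrak{sl}_3$ the two integrals were noted in \cite{adler}.

\section{The generalized Kupershmidt deformation of the mKdV hierarchy}

Consider $J=\pa$ and the nonlocal operator $K=\pa^3-4\pa v\pa^{-1}v\pa$. Take
$B=v_x^{-1}\pa$, and put
\[
\om=Bf,\qquad w=v\om-f,\qquad \sigma=\om_{xx}-4vw .
\]
Then $w_x=v\om_x$, $Af=\om_x$ and $Cf=\sigma_x$. The hierarchy starts with
$g_0=\frac14$ and $g_1=\frac12v^2$. The GKD of the mKdV equation with simple poles
is
\begin{subequations}\label{mkdv}
\begin{align}
&v_t=v_{xxx}-6v^2v_x-\sum_j\om_{j,x},\\
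&(\om_{j,xx}-4vw_j-\la_j\om_j)_x=0,\qquad w_{j,x}=v\om_{j,x}.
\end{align}
\end{subequations}
Define
\[
\tilde U=\begin{pmatrix}v&1\\\frac\la4&-v\end{pmatrix},\qquad
\mathsf M(\om,w)=\begin{pmatrix}\sigma&-2(\om_x+2w)\\
\frac\la2(\om_x-2w)&-\sigma\end{pmatrix}.
\]
Using $w_x=v\om_x$, we find
$\mathsf M_x-[\tilde U,\mathsf M]=(\sigma_x-\la\om_x)\operatorname{diag}(1,-1)$.
So (\ref{key}) holds with $U=\tilde U+v\mathbf 1$ and
$Sf=\mathsf M+(\sigma-\la\om)\mathbf 1$. The traceless part of the Lax pair of
(\ref{mkdv}) consists of $\tilde U$ and
\[
\tilde V=\mathsf M\bigl(v,\tfrac12v^2-\tfrac14\la\bigr)
+\sum_j\frac{\mathsf M(\om_j,w_j)}{\la-\la_j}.
\]
For $\la_j\ne0$, formulas (\ref{par}) and (\ref{ros}) turn (\ref{mkdv}) into
\begin{align*}
&v_t=v_{xxx}-6v^2v_x-\sum_j\la_j^{-1}(\psi_{1j}\psi_{2j})_x,\\
&\psi_{1j,x}=v\psi_{1j}+\psi_{2j},\qquad
\psi_{2j,x}=\tfrac14\la_j\psi_{1j}-v\psi_{2j}+\frac{\mu_j}{\psi_{1j}^3}.
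\end{align*}
This is a Rosochatius deformation of the mKdV equation with self-consistent
sources, of the kind obtained from the Lax pair in \cite{yz08}.

For $\la\ne0$ we have $\fg=\mathfrak{gl}_2$. The centre is spanned by $f=v$, which
corresponds to the common Casimir $\int v\,dx$. The operator $C-\la A$ has order
four and leading coefficient $v_x^{-1}$. Its remainder on right division by $B$
is $4v_x$. Hence we can take $D=1$ and $q=1$, and the hierarchy is of simple type.
By Theorem~\ref{t3}, every deformation (\ref{def}) that keeps the mKdV
conservation laws is a GKD.

\section{Conclusion}

We have extended the generalized Kupershmidt deformation to nonlocal Hamiltonian
operators, which answers the question raised in \cite{yhwz}. For every hierarchy
(\ref{chain}) with a nondegenerate pencil, the deformation has a Lax pair with a
non-removable parameter. Its simple sources at regular values are squared
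eigenfunctions, with Rosochatius constants given by the invariants of $\fg$. For
hierarchies of simple type it is the only deformation by finitely many auxiliary
fields that keeps the conservation laws or the spectral problem. These results
are local in the jet space. We have not treated degenerate pencils, nor
classified the conservative deformations of hierarchies that are not of simple
type.

\begin{thebibliography}{99}
\bibitem{mel} V. K. Mel'nikov, Inverse Problems {\bf 6} (1990) 233.
\bibitem{woj} S. Wojciechowski, Phys. Scr. {\bf 34} (1986) 304.
\bibitem{yz08} Y. Yao and Y. Zeng, J. Phys. A {\bf 41} (2008) 295205.
\bibitem{magri} F. Magri, J. Math. Phys. {\bf 19} (1978) 1156.
\bibitem{kd} B. A. Kupershmidt, Phys. Lett. A {\bf 372} (2008) 2634.
\bibitem{kdv6} A. Karasu-Kalkanl{\i}, A. Karasu, A. Sakovich, S. Sakovich and
R. Turhan, J. Math. Phys. {\bf 49} (2008) 073516.
\bibitem{kkvv} P. H. M. Kersten, I. S. Krasil'shchik, A. M. Verbovetsky and
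R. Vitolo, Acta Appl. Math. {\bf 109} (2010) 75.
\bibitem{yz10} Y. Yao and Y. Zeng, The generalized Kupershmidt deformation for
constructing new integrable systems from integrable bi-Hamiltonian systems,
arXiv:1005.0281.
\bibitem{hlyz} Y. Huang, R. Lin, Y. Yao and Y. Zeng, The generalized Kupershmidt
deformation for constructing new discrete integrable systems, arXiv:1304.3170.
\bibitem{yhwz} Y. Yao, Y. Huang, Y. Wei and Y. Zeng, Some new integrable systems
constructed from the bi-Hamiltonian systems with pure differential Hamiltonian
operators, arXiv:1106.2640.
\bibitem{ksn} A. Kundu, R. Sahadevan and L. Nalinidevi, J. Phys. A {\bf 42}
(2009) 115213.
\bibitem{adler} V. E. Adler, Negative flows for several integrable models,
arXiv:2310.11549.
\bibitem{sak} S. Yu. Sakovich, Cyclic bases of zero-curvature representations:
five illustrations to one concept, arXiv:nlin/0212019.
\bibitem{marvan} M. Marvan, Acta Appl. Math. {\bf 72} (2002) 51; {\bf 83}
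(2004) 39.
\bibitem{cdk} S. Carpentier, A. De Sole and V. G. Kac, Rational matrix
pseudodifferential operators, arXiv:1206.4165.
\bibitem{dorf} I. Dorfman, Dirac Structures and Integrability of Nonlinear
Evolution Equations, Wiley, 1993.
\bibitem{dsk} A. De Sole and V. G. Kac, Non-local Poisson structures and
applications to the theory of integrable systems, arXiv:1302.0148.
\bibitem{kvl} A. V. Kiselev and J. W. van de Leur, Variational Lie algebroids and
homological evolutionary vector fields, arXiv:1006.4227.
\bibitem{blm} H. Bursztyn, H. Lima and E. Meinrenken, Splitting theorems for
Poisson and related structures, J. Reine Angew. Math. {\bf 754} (2019) 281.
\bibitem{ds} V. G. Drinfeld and V. V. Sokolov, J. Soviet Math. {\bf 30} (1985)
1975.
\end{thebibliography}

\end{document}
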